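\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Ov}{\mathrm{Ov}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\hm}{h_{\min}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Parallel copies and crossing numbers of twisted satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parallel copy of a knot can be drawn so that it passes under the knot once for each crossing of a given diagram and once for each additional full twist. We show that for adequate diagrams this count cannot be improved, however many self-crossings the two curves are allowed. We also show that the parallel overcrossing number of every adequate link equals its crossing number, which proves a conjecture of Cantarella, Kusner and Sullivan for these links.

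As applications, we determine the crossing numbers of all $(qf,q)$-cable links of adequate knots, and of all but finitely many $2$-cable knots of each adequate knot. We do the same for the untwisted doubles, with a long clasp of suitable sign, of adequate knots of non-zero writhe.
\end{abstract}

\maketitle

\section{Introduction}

Given a link $L$, let $L'$ be a \emph{parallel copy} of $L$, that is, a push-off of $L$ along some framing. The \emph{overcrossing number} $\Ov(L,L')$ is the least number of times that $L$ passes over $L'$ in a diagram of $L\cup L'$. Crossings of $L$ with itself, and of $L'$ with itself, are not counted.

Write $c(L)$ for the crossing number of $L$. An adequate diagram of a knot $K$, for instance a reduced alternating one, has $c(K)$ crossings, and its writhe $\writhe(K)$ depends only on $K$ \cite{Thistlethwaite, Lickorish}. Our main result is the following.

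\begin{thm}\label{main}
Let $K$ be an adequate knot and let $K'$ be a parallel copy of $K$ with linking number $f$. Then
$$\Ov(K,K')=c(K)+|f-\writhe(K)|.$$
\end{thm}

The minimum of $\Ov(L,L')$ over all parallel copies is the \emph{parallel overcrossing number} $\PC(L)$. It was introduced by Cantarella, Kusner and Sullivan \cite{CKS}, following work of Freedman and He \cite{FH}. They conjectured that it equals the crossing number. For knots it was known to be bounded below in terms of the bridge number \cite{CKS} and the genus \cite{FH}. We prove the conjecture for all adequate links, and thus for all alternating links.

\begin{thm}\label{pc}
If $L$ is an adequate link, then $\PC(L)=c(L)$.
\end{thm}

Because Theorem \ref{main} ignores self-crossings, its bound can be added to the crossing numbers of the individual components. This leads to exact crossing numbers of twisted satellites. Let $K_{p,q}$ be the cable of $K$ that runs $q$ times along the preferred longitude and $p$ times along the meridian. Cabling an adequate diagram of $K$ gives a diagram of $K_{p,q}$ with $q^2c(K)+(q-1)|p-q\,\writhe(K)|$ crossings.

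\begin{thm}\label{links}
Let $K$ be an adequate knot, let $q\geq 2$, and let $p$ be any multiple of $q$. Then
$$c(K_{p,q})=q^2c(K)+(q-1)\,|p-q\,\writhe(K)|.$$
\end{thm}

Combining this with a study of minimal diagrams of highly twisted knots, we obtain the same formula for $2$-cable knots.

\begin{thm}\label{cables}
Let $K$ be a non-trivial adequate knot. For all but finitely many odd integers $p$ we have
$$c(K_{p,2})=4c(K)+|p-2\,\writhe(K)|.$$
\end{thm}

The method also reaches satellites of winding number zero. For $k\geq 1$, let $W_k(K,f)$ be the $f$-twisted double of $K$ whose clasp consists of $2k$ positive crossings. These are the generalized Whitehead doubles of \cite{BMT}, and $W_1(K,0)$ is the usual untwisted positive Whitehead double.

\begin{thm}\label{doubles}
Let $K$ be a non-trivial adequate knot and let $f<\writhe(K)$. For all but finitely many $k\geq 1$ we have
$$c(W_k(K,f))=4c(K)+2(\writhe(K)-f)+2k-1.$$
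\end{thm}

Taking mirror images gives the corresponding statement for negative clasps and $f>\writhe(K)$. In particular, the theorem applies to untwisted doubles of every adequate knot of non-zero writhe.

The closest earlier results come from the colored Jones polynomial. Kalfagianni and Lee \cite{KL} proved that the Jones diameter $jd_J$ of a knot $J$ attains its upper bound $2c(J)$ only when $J$ is adequate. This determines $c(J)$ whenever $J$ is non-adequate and has a diagram with $jd_J/2+1$ crossings. They applied it to untwisted Whitehead doubles of adequate knots of writhe zero. In the same way, Kalfagianni and McConkey \cite{KM} obtained $c(K_{p,q})\geq q^2c(K)+1$ for cable knots, with equality for $q=2$ and $p=2\,\writhe(K)\pm1$. See \cite{BMT2, Stoimenow} for related estimates. The knots of Theorem \ref{cables} are far outside the range of that criterion: for large $|p|$, their crossing number exceeds half their Jones diameter by $2c(K)$ (Remark \ref{gap}).

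Some special cables, such as those that are closures of positive braids with a full twist, can be handled using genus and braid index \cite{Diao}. With these invariants Baker and Motegi \cite{BM} determined the crossing numbers in any coherent twist family up to a bounded error. The bounds for general satellites in \cite{FH, Lackenby, Ketchell} do not give exact values.

Our results for knots have limits. The proofs give no explicit bound on the finitely many exceptions in Theorems \ref{cables} and \ref{doubles}. In particular, they do not settle the case $k=1$ of ordinary Whitehead doubles. They also do not treat cable knots with $q\geq3$.

Here is how the paper is arranged. In Section 2 we state a signed version of our bound, Theorem \ref{signed}, and deduce Theorems \ref{main} and \ref{pc} from it. Sections 3 and 4 contain its proof, which uses the deformation of the Khovanov complex due to Batson and Seed \cite{BS}. The homology of their complex is unchanged when $L$ is passed through $L'$. They used this to bound splitting numbers by the page at which the associated spectral sequence collapses. We use instead the lowest homological degree in which the homology is represented. The key step is to show that, for a doubled adequate diagram, the extreme Khovanov generator survives the deformation.

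Theorems \ref{links}, \ref{cables} and \ref{doubles} are proved in Section 5. To pass from links to knots, we show that minimal diagrams of the knots in question have a bounded number of twist regions. We identify the long twist regions by Dehn filling. A local change at one of them turns the knot into a link $K\cup K'$.

\section{Signed overcrossing bounds}

\subsection{Adequate diagrams and their parallels}
Diagrams lie on the $2$-sphere. For an oriented diagram $D$, let $c_+(D)$ and $c_-(D)$ be the numbers of positive and negative crossings. Thus $c(D)=c_+(D)+c_-(D)$ and $\writhe(D)=c_+(D)-c_-(D)$.

A \emph{state} of $D$ assigns the $A$- or the $B$-resolution to each crossing. At a positive crossing, the $A$-resolution is the one that respects the orientation. The \emph{state graph} has a vertex for each resulting circle and an edge for each crossing. The diagram is \emph{$A$-adequate} if the graph of the all-$A$ state has no loop edges, and \emph{$B$-adequate} if the same holds for the all-$B$ state. It is \emph{adequate} if it has both properties. A link is adequate if it has an adequate diagram.

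\begin{lem}[{\cite{Thistlethwaite}, \cite[Chapter 5]{Lickorish}}]\label{known}
Let $D$ and $E$ be diagrams of the same oriented link. If $D$ is $A$-adequate, then $c_-(E)\geq c_-(D)$. If $D$ is $B$-adequate, then $c_+(E)\geq c_+(D)$.
\end{lem}

So for an adequate diagram $D$ of an oriented link $L$, the numbers $c_\pm(D)$ are invariants $c_\pm(L)$, and their sum is $c(L)$.

Let $\sigma$ be the generator of the $2$-strand braid group whose $A$-resolution is the trivial braid. It is a positive crossing when the two strands are oriented in the same direction. Given a diagram $D$ of a link $L$ with $r$ components and $t=(t_1,\dots,t_r)\in\mathbb Z^r$, let $D(t)$ be the blackboard $2$-cable of $D$ with $\sigma^{t_i}$ inserted along the $i$-th component. If all the $t_i$ are even, then $D(t)$ is a diagram of $L\cup L'$ for a parallel copy $L'$. Every parallel copy arises in this way. Unless stated otherwise, we orient $L'$ in the same direction as $L$.

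\subsection{The signed bound}
Given any diagram $E$ of $L\cup L'$, let $r_+(E)$ and $r_-(E)$ be the numbers of positive and negative crossings at which $L$ passes over $L'$.

\begin{thm}\label{signed}
Let $D$ be a diagram of an oriented link $L$, let $L'$ be a parallel copy of $L$, and let $E$ be any diagram of $L\cup L'$.
\begin{enumerate}[(a)]
\item If $D$ is $A$-adequate, then $r_-(E)\geq c_-(D)$.
\item If $D$ is $B$-adequate, then $r_+(E)\geq c_+(D)$.
\end{enumerate}
\end{thm}

We postpone the proof to Section 4 and first draw the consequences.

\begin{proof}[Proof of Theorems \ref{main} and \ref{pc}]
Let $D$ be an adequate diagram of $L$. Theorem \ref{signed} gives $r_+(E)+r_-(E)\geq c(L)$ for all $L'$ and $E$. Equality holds for $E=D(0)$. This proves Theorem \ref{pc}.

Now let $L=K$ be a knot and let $\lk(K,K')=f$. Then $r_+(E)-r_-(E)=f$, so
\begin{align*}
r_+(E)+r_-(E)&=2r_-(E)+f\geq 2c_-(K)+f=c(K)+(f-\writhe(K)),\\
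r_+(E)+r_-(E)&=2r_+(E)-f\geq 2c_+(K)-f=c(K)-(f-\writhe(K)).
\end{align*}
Hence $\Ov(K,K')\geq c(K)+|f-\writhe(K)|$. The diagram $D(2f-2\,\writhe(K))$ attains this bound.
\end{proof}

\section{Khovanov homology preliminaries and tools}

\subsection{The Batson--Seed complex}
A link or diagram is \emph{colored} if each component is declared red or blue. A crossing is \emph{mixed} if its strands have different colors, and \emph{pure} otherwise.

We work over $\mathbb F_2$ with the Frobenius algebra $\mathcal V=\mathbb F_2[X]/(X^2)$ of \cite{Khovanov}. Its comultiplication and counit are
$$\Delta(1)=1\otimes X+X\otimes 1,\qquad \Delta(X)=X\otimes X,\qquad \epsilon(1)=0,\qquad\epsilon(X)=1.$$
The vector space $\CC(E)$ of a diagram $E$ has one \emph{generator} for each state together with a labeling of its circles by $1$ or $X$. Changing the resolution at a crossing $x$ either merges two circles or splits one. Accordingly it defines a \emph{saddle map}, given by the multiplication or by $\Delta$. Let $S_x^+$ be the saddle map from the $A$- to the $B$-resolution at $x$, and let $S_x^-$ be the one from the $B$- to the $A$-resolution. Each is extended by zero to the remaining states. Since the maps come from a topological field theory, those supported in disjoint disks commute.

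For a colored diagram set
$$d=\sum_{x}S_x^+\ +\sum_{x\ \mathrm{mixed}}S_x^-.$$
The first sum alone is Khovanov's differential. The map $d$ does not depend on an orientation. If $E$ is oriented, a generator $g$ has the two degrees
\begin{align*}
h(g)&=\#\{B\text{-resolutions}\}-c_-(E),\\
\ell(g)&=\#\{\text{labels }X\}-\#\{\text{labels }1\}-\writhe(E).
\end{align*}
The map $d$ raises $\ell$ by one and does not raise the quantum degree $h-\ell$. The following is the case of weights $0,1\in\mathbb F_2$ in the construction of Batson and Seed.

\begin{thm}[{\cite[Sections 2.2 and 3]{BS}}]\label{bs}
We have $d^2=0$. If $E$ and $E'$ are diagrams of the same colored oriented link, then $(\CC(E),d)$ and $(\CC(E'),d)$ are homotopy equivalent as complexes graded by $\ell$ and filtered by the quantum degree.
\end{thm}

\subsection{The lowest homological degree}

\begin{defn}
For a colored oriented diagram $E$, let $\hm(E)$ be the least integer $n$ for which there is an $\ell$-homogeneous cycle in $(\CC(E),d)$ that is not a boundary and is a sum of generators with $h\leq n$. If there is no such integer, set $\hm(E)=\infty$.
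\end{defn}

A map that preserves $\ell$ and does not raise $h-\ell$ cannot raise $h$. So, by Theorem \ref{bs}, $\hm$ is an invariant of colored oriented links. From the definition of $h$ we have
\begin{equation}\label{trivial}
\hm(E)\geq -c_-(E).
\end{equation}
The next lemma follows $h$ through the crossing change isomorphism of \cite{BS}.

\begin{lem}\label{change}
Let $E'$ be obtained from $E$ by changing a mixed crossing $x$.
\begin{enumerate}[(a)]
\item If $x$ is positive in $E$, then $\hm(E')\leq\hm(E)$.
\item If $x$ is negative in $E$, then $\hm(E')\leq\hm(E)+2$.
\end{enumerate}
\end{lem}

\begin{proof}
The two diagrams have the same resolutions, with the names $A$ and $B$ exchanged at $x$. This identifies their generators. Since $d$ contains both $S_x^+$ and $S_x^-$, the identification is an isomorphism of complexes. It shifts $\ell$ by a constant. It changes the number of $B$-resolutions of each generator by $\pm1$. In case (a) we have $c_-(E')=c_-(E)+1$, so $h$ changes by $0$ or $-2$. In case (b) we have $c_-(E')=c_-(E)-1$, so $h$ changes by $2$ or $0$.
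\end{proof}

\subsection{Two chain maps}
Let $\alpha(E)\in\CC(E)$ be the generator given by the all-$A$ state with every circle labeled $X$. The next two lemmas simplify a diagram while preserving this generator. Orientations and degrees play no role in them.

\begin{lem}\label{smooth}
Let $E'$ be obtained from a colored diagram $E$ by taking the $A$-resolution of a pure crossing $x$. There is a chain map $\CC(E)\to\CC(E')$ that sends $\alpha(E)$ to $\alpha(E')$.
\end{lem}

\begin{proof}
As $x$ is pure, $E'$ inherits a coloring, and $S_x^-$ does not occur in $d$. Hence the generators with the $B$-resolution at $x$ span a subcomplex. The quotient by this subcomplex is $\CC(E')$, and we take the quotient map.
\end{proof}

\begin{lem}\label{clasp}
Suppose that a colored diagram $E$ contains the braid $\sigma^2$, with strands of different colors. Let $E'$ be obtained by replacing it with the trivial braid. There is a chain map $\CC(E)\to\CC(E')$ that sends $\alpha(E)$ to $\alpha(E')$.
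\end{lem}

\begin{proof}
The braid $\sigma^2$ does not permute its strands, so $E'$ inherits a coloring. Split $\CC(E)$ according to the resolutions of the two crossings:
$$\CC(E)=\CC_{AA}\oplus\CC_{AB}\oplus\CC_{BA}\oplus\CC_{BB}.$$
In the first summand $\sigma^2$ is resolved into the trivial braid, so $\CC_{AA}=\CC(E')$. In each of the next two it is resolved into a cup and a cap, so both are copies of one vector space $U$. In the last there is an additional small circle, so $\CC_{BB}=U\otimes\mathcal V$. Let $S\colon U\to\CC_{AA}$ be the saddle map that joins the cup to the cap. Define $\varphi\colon\CC(E)\to\CC(E')$ by
$$\varphi|_{\CC_{AA}}=\id,\qquad \varphi|_{\CC_{AB}\oplus\,\CC_{BA}}=0,\qquad \varphi|_{\CC_{BB}}=S\circ(\id\otimes\epsilon).$$
Then $\varphi(\alpha(E))=\alpha(E')$.

Write $d=d_{\rm in}+d_{\rm out}$, where $d_{\rm in}$ consists of the saddle maps at the two crossings of $\sigma^2$. The map $\varphi$ is supported in a disk around $\sigma^2$, so it intertwines $d_{\rm out}$ with the differential of $\CC(E')$. It remains to check that $\varphi\, d_{\rm in}=0$.

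The map $d_{\rm in}$ sends $\CC_{AA}$ and $\CC_{BB}$ into $\CC_{AB}\oplus\CC_{BA}$, where $\varphi$ vanishes. Now let $u$ lie in $\CC_{AB}$ or in $\CC_{BA}$. Since both crossings are mixed, $d_{\rm in}u=Su+\Delta u$, where $\Delta$ splits off the small circle. As $(\id\otimes\epsilon)\Delta=\id$, we obtain $\varphi\, d_{\rm in}u=Su+Su=0$.
\end{proof}

\section{Survival of the extreme generator}

Khovanov \cite[Section 7.7]{Khovanov} observed that adequacy forces his homology to be non-zero in the extreme homological degrees of a diagram. We show that for parallels the lowest of these classes persists in the deformed complex. Throughout this section $L$ is red and $L'$ is blue.

\begin{prop}\label{survive}
Let $D$ be an $A$-adequate diagram of an oriented link $L$. For every parallel copy $L'$ of $L$ we have
$$\hm(L\cup L')\leq-4c_-(D).$$
\end{prop}

\begin{proof}
The link $L\cup L'$ has a diagram $D(t)$ with all $t_i$ even.

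\smallskip
\noindent{\bf Case 1.} Suppose that all $t_i\geq0$. The inserted crossings are positive, so $\alpha=\alpha(D(t))$ has $h(\alpha)=-4c_-(D)$. We will show that $\alpha$ is a cycle and is not a boundary.

Disregarding orientations, view each crossing of $D$ as the braid $\sigma$. It then appears in $D(t)$ as the $4$-braid $\sigma_2\sigma_1\sigma_3\sigma_2$, where each $\sigma_i$ is a copy of $\sigma$. Thus the all-$A$ state of $D(t)$ consists of two parallel copies of each circle of the all-$A$ state of $D$. A crossing $\sigma_1$ or $\sigma_3$, or an inserted crossing, joins the two copies of one circle. A crossing $\sigma_2$ joins copies of the two circles that meet at a crossing of $D$, and these circles are distinct because $D$ is $A$-adequate. So every $S_x^+$ acts on $\alpha$ by a merge, which gives zero since $X^2=0$. Every $S_x^-$ vanishes on $\alpha$ as well. Hence $d\alpha=0$.

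Next we find the mixed crossings. Number the strands of $\sigma_2\sigma_1\sigma_3\sigma_2$ by their initial positions. Its four crossings are, in order, between the strands $\{2,3\}$, $\{1,3\}$, $\{2,4\}$ and $\{1,4\}$. Strands $1$ and $2$ have different colors, and so do strands $3$ and $4$. There are two possibilities.
\begin{enumerate}[(i)]
\item Strands $2$ and $3$ have different colors. Then $\sigma_1$ and $\sigma_3$ are the pure crossings, and their $A$-resolution leaves $\sigma_2^2$.
\item Strands $2$ and $3$ have the same color. Then the two crossings $\sigma_2$ are the pure ones, and their $A$-resolution leaves $\sigma_1\sigma_3$.
\end{enumerate}
Apply Lemma \ref{smooth} at every pure crossing of $D(t)$. Then apply Lemma \ref{clasp} to every $\sigma_2^2$ arising in (i). What remains is a disjoint union of closed braids $\sigma^n$ with $n\geq0$, one in a thin annulus around each circle of the all-$A$ state of $D$. The two strands of such a closed braid have different colors, so $n$ is even. Further applications of Lemma \ref{clasp} therefore remove all the remaining crossings.

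We have constructed a chain map from $\CC(D(t))$ to the complex of a diagram without crossings, and it sends $\alpha$ to a generator. The target has zero differential. Hence $\alpha$ is not a boundary.

\smallskip
\noindent{\bf Case 2.} Let $t$ be arbitrary. If we write $\sigma^{t_i}$ as $\sigma^{t_i-1}\sigma$ and change the last crossing, which is positive and mixed, we replace $t_i$ by $t_i-2$. By Lemma \ref{change}(a) this does not increase $\hm$. Every $t$ with even entries is reached from Case 1 by such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signed}]
Suppose that $D$ is $A$-adequate. Change all the crossings of $E$ at which $L$ passes over $L'$. In the resulting diagram $L$ lies entirely below $L'$. So this diagram represents the split union of $L$ and $L'$, which also has the diagram $D\sqcup D$. By \eqref{trivial}, Lemma \ref{change} and Proposition \ref{survive},
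$$-2c_-(D)\ \leq\ \hm(D\sqcup D)\ \leq\ \hm(E)+2r_-(E)\ \leq\ -4c_-(D)+2r_-(E).$$
This proves (a). For (b), reflect $D$ and $E$ in a circle of the projection sphere. This preserves which strand is on top at each crossing, reverses all signs, and exchanges $A$ with $B$. Now apply (a).
\end{proof}

\section{Applications to crossing numbers}

\subsection{Cable links}
We prove a more general form of Theorem \ref{links}. Let $D$ be an adequate diagram of a knot $K$, and let $\beta$ be a pure braid on $q$ strands. Let $K_\beta$ be the link obtained by inserting $\beta$ into the blackboard $q$-cable of $D$. Write $b_{ij}$ for the linking number of the strands $i$ and $j$ of $\beta$.

\begin{thm}\label{pure}
We have
$$c(K_\beta)\geq q^2c(K)+2\sum_{i<j}|b_{ij}|.$$
Equality holds if $\beta$ has a braid diagram in which, for each pair of strands, all crossings between them have the same sign.
\end{thm}

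\begin{proof}
Each component $K_i$ of $K_\beta$ is a copy of $K$, so it has at least $c(K)$ self-crossings in any diagram. For $i\neq j$, the component $K_j$ is a parallel copy of $K_i$ with linking number $\writhe(K)+b_{ij}$. By Theorem \ref{main}, $K_i$ passes over $K_j$ at least $c(K)+|b_{ij}|$ times. Summing over the components and over the ordered pairs gives the inequality. Under the sign condition, the diagram that defines $K_\beta$ has exactly this many crossings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
Write $p=qf$ and take $\beta$ to consist of $f-\writhe(K)$ full twists. Then $K_\beta=K_{p,q}$ and $b_{ij}=f-\writhe(K)$ for all $i\neq j$, so Theorem \ref{pure} applies.
\end{proof}

\subsection{Minimal diagrams with few twist regions}
Adequacy plays no role in this subsection. A \emph{twist region} of a diagram is a subtangle of the form $\sigma^n$ with $n\neq0$. A diagram is \emph{minimal} if it realizes the crossing number.

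\begin{lem}\label{few}
Let $E$ be a minimal diagram of a non-trivial knot, and suppose that some state graph of $E$ has first Betti number $b$. Then the crossings of $E$ can be partitioned into at most $\max\{1,3(b-1)\}$ twist regions.
\end{lem}

\begin{proof}
Draw the edges of the state graph as short arcs between the state circles. Suppose that exactly one end of an edge is attached to some side of a state circle. A curve parallel to the circle on that side meets $E$ at a single crossing. This crossing is nugatory, contrary to minimality.

Hence every vertex has valence at least two, and a circle of valence two has no edges on one of its sides. As $E$ is connected, that side is a bigon face of $E$. The bigon is alternating, since otherwise a Reidemeister II move would simplify $E$. So the crossings along a path whose interior vertices have valence two form a twist region. Finally, a connected graph with all valences at least two is either a cycle or a union of at most $3(b-1)$ such paths.
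\end{proof}

A \emph{face arc} of a diagram $E$ of a knot $J$ is an arc $\gamma$ in a face of $E$ with its endpoints on edges of $E$. It lies in a small disk $Q_\gamma$, perpendicular to the projection sphere, that meets $J$ in the two endpoints of $\gamma$. We call $C_\gamma=\partial Q_\gamma$ a \emph{crossing circle} of $E$. It is unknotted and has even linking number with $J$. We can insert a braid $\sigma^n$ \emph{across} $\gamma$ by twisting the two strands that pass through $Q_\gamma$. This adds $|n|$ crossings.

We write $X(J)$ for the exterior of $J$. By the \emph{pieces} of a link exterior we mean the hyperbolic and Seifert fibered pieces of its JSJ decomposition; see \cite{Budney, Hatcher}. We use Thurston's hyperbolic Dehn filling theorem in the following form \cite{Thurston}, \cite[Chapter E]{BP}. Fill some cusps of a finite volume hyperbolic $3$-manifold along slopes that all tend to infinity. Then the filled manifolds are eventually hyperbolic, and the cores of the fillings are geodesics whose lengths tend to zero. The lengths of all other primitive closed geodesics stay bounded away from zero.

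\begin{prop}\label{rigid}
Let $\mathcal J$ be an infinite set of non-trivial knots. Suppose that each has a minimal diagram whose crossings can be partitioned into at most $N$ twist regions, where $N$ is fixed. Then there are an integer $m\geq1$, a sequence of distinct knots $J_n\in\mathcal J$, minimal diagrams $E_n$ of $J_n$, and crossing circles $C_1,\dots,C_m$ of $E_n$, with the following properties.
\begin{enumerate}[(a)]
\item No $C_i$ lies in a ball disjoint from $J_n$.
\item For each $i$, one of the following describes $C_i$ up to isotopy in $X(J_n)$, for all $n$:
\begin{enumerate}[(i)]
\item a geodesic in a hyperbolic piece, whose length tends to zero as $n\to\infty$;
\item an exceptional fiber of a Seifert piece, whose order tends to infinity;
\item an essential simple closed curve on an incompressible torus.
\end{enumerate}
\item There is $\varepsilon>0$ such that every primitive closed geodesic of length less than $\varepsilon$ in a hyperbolic piece of $X(J_n)$ is isotopic to some $C_i$.
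\end{enumerate}
\end{prop}

\begin{proof}
We discard finitely many $n$ whenever convenient.

\smallskip
\noindent{\bf Step 1: The diagrams.} If we remove pairs of crossings from the twist regions until each has at most two, we are left with one of finitely many diagrams. So we can find distinct knots $J_n\in\mathcal J$, a fixed diagram $E$, and disjoint face arcs $\gamma_1,\dots,\gamma_m$ of $E$, with the following property. Inserting $\sigma^{2a_i(n)}$ across each $\gamma_i$ gives a minimal diagram $E_n$ of $J_n$, and $|a_i(n)|\to\infty$ for every $i$. Here $m\geq1$, since the $J_n$ are distinct. Among all such data, choose one with $m$ as small as possible.

Let $C_i$ be the crossing circle of $E_n$ that surrounds the $i$-th inserted braid. Deleting that braid amounts to a surgery on $C_i$. If $C_i$ lay in a ball disjoint from $J_n$, this would lower the number of crossings without changing the knot. This proves (a).

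Let $M$ be the exterior of $J_n\cup C_1\cup\dots\cup C_m$. Twisting along the disks $Q_{\gamma_i}$ identifies $M$ with the corresponding link exterior for $E$, so $M$ does not depend on $n$. Let $T_i\subset\partial M$ be the torus around $C_i$. Let $\mu_i$ and $\lambda_i$ be its meridian and preferred longitude in the picture given by $E$. Then $X(J_n)$ is obtained from $M$ by filling each $T_i$ along $\mu_i-a_i(n)\lambda_i$. By (a) the link is not split, so $M$ is irreducible with incompressible boundary. Since $J_n$ is knotted, $M\neq T^2\times I$.

\smallskip
\noindent{\bf Step 2: No embedded annulus in $M$ joins $\lambda_i$ to $\lambda_j$ for $i\neq j$.} Twisting along such an annulus would show that the knot is unchanged when we replace $(a_i,a_j)$ by $(a_i+a_j,0)$. This does not increase the number of crossings. So the new diagrams would be minimal too, with $|a_i+a_j|=|a_i|+|a_j|\to\infty$. This contradicts the choice of $m$.

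\smallskip
\noindent{\bf Step 3: The Seifert pieces of $M$.} A Seifert piece $Y$ of $M$ embeds in $S^3$, so its base is planar. If it has $b$ boundary components and $e$ exceptional fibers, then $b+e\geq3$. Call $i$ \emph{special} if $T_i$ lies in a Seifert piece $Y$ whose fiber on $T_i$ is $\lambda_i$. We claim that then $e=0$ and $Y$ contains no other $T_j$.

Any two regular fibers of $Y$ have linking number zero in $S^3$, because two parallel copies of $\lambda_i$ do. The regular fibers near an exceptional fiber of order $u\geq2$ are $(v,u)$-cables of it, with $\gcd(u,v)=1$. Two of them have linking number $uv\neq0$. So $e=0$. If $T_j\subset Y$ with $j\neq i$, then a vertical annulus joins $\lambda_i$ to a fiber on $T_j$. This fiber has linking number zero with $C_j$, because $\lambda_i$ does. So it is $\lambda_j$, contrary to Step 2.

\smallskip
\noindent{\bf Step 4: Filling.} Fill each piece of $M$ along the tori $T_i$ that it contains. Every piece keeps at least one boundary component. For large $n$ the following holds.
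\begin{itemize}
\item A hyperbolic piece stays hyperbolic, and the cores are its only short primitive geodesics.
\item Consider a Seifert piece with no special index. On each of its tori $T_i$, the intersection number of the fiber with the filling slope tends to infinity. So the fibration extends, $C_i$ becomes an exceptional fiber whose order tends to infinity, and $b+e$ is unchanged.
\item Consider a Seifert piece with a special index $i$. The fiber meets the filling slope once. By Step 3, the piece becomes the product of $S^1$ and a planar surface with $b-1\geq2$ boundary components. The core $C_i$ is a fiber, so it is isotopic to an essential curve on a boundary torus of the product.
\end{itemize}
In every case the filled piece has incompressible boundary. So the JSJ tori of $M$ stay incompressible in $X(J_n)$, and they cut it into hyperbolic and Seifert manifolds. The JSJ decomposition of $X(J_n)$ arises by discarding redundant tori, which only absorbs copies of $T^2\times I$ and unites Seifert manifolds with matching fibers. This affects neither the hyperbolic manifolds nor the exceptional fibers. Statements (b) and (c) follow.
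\end{proof}

\begin{lem}\label{arc}
Let $\gamma$ be a face arc of a diagram of $J$ such that $C_\gamma$ does not lie in a ball disjoint from $J$. Let $F$ be a spanning surface of $J$ disjoint from $C_\gamma$. After an isotopy that preserves $J$ and $C_\gamma$, the following hold.
\begin{enumerate}[(a)]
\item $F$ meets $Q_\gamma$ transversely in $\gamma$ and some closed curves.
\item A neighborhood of $\gamma$ in $F$ is a rectangle in the projection sphere.
\item The arc $\gamma$ does not cut off a disk from $F$.
\end{enumerate}
\end{lem}

\begin{proof}
In general position, $F\cap Q_\gamma$ is a compact $1$-manifold whose boundary consists of the two points of $J\cap Q_\gamma$. So it contains exactly one arc. Any two arcs in a disk that join the same two interior points are isotopic, so we may take this arc to be $\gamma$. Making $F$ a product in a collar of $Q_\gamma$ gives (a) and (b).

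Suppose that $\gamma$ cuts off a disk from $F$. A thickening of that disk is a ball. Its boundary consists of a neighborhood of $\gamma$ in $Q_\gamma$ and a disk disjoint from $J$. The boundary of the latter disk is isotopic to $C_\gamma$ in the complement of $J$. This contradicts the hypothesis.
\end{proof}

\subsection{Two-cable knots}
The cable $K_{p,2}$ bounds a band with core $K$ and $p$ half twists. It is a M\"obius band for odd $p$ and an annulus for even $p$. The next proposition holds for arbitrary companions.

\begin{prop}\label{step}
Let $K$ be a non-trivial knot. For all sufficiently large odd $p$ we have
$$c(K_{p+1,2})\leq c(K_{p,2})+1.$$
\end{prop}

\begin{proof}
We first bound the number of twist regions. Below, $O(1)$ denotes a quantity bounded independently of $p$. Fix a diagram $D$ of $K$ with writhe zero. Then $D(p)$ is a diagram of $K_{p,2}$ with writhe $p$ and with $p+O(1)$ crossings.

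Consider the Kauffman bracket, normalized so that a circle has value $\delta=-A^2-A^{-2}$. If $e$ denotes the tangle consisting of a cup and a cap, the skein relation $\sigma=A\cdot1+A^{-1}e$ gives
$$\sigma^p=A^p\cdot1+\delta^{-1}\bigl((-A^{-3})^p-A^p\bigr)\,e.$$
Replacing $\sigma^p$ by $e$ in $D(p)$ gives a diagram of the unknot. Hence
$$\langle D(p)\rangle=A^pP+(-A^{-3})^pR,$$
where $P$ and $R$ are Laurent polynomials independent of $p$, and $R\neq0$. For large $p$, the lowest degree of $\langle D(p)\rangle$ is therefore $-3p+O(1)$.

Let $E$ be a minimal diagram of $K_{p,2}$, and let $v_B$ be the number of circles in its all-$B$ state. The lowest degree of $\langle E\rangle$ is at least $-c(E)-2v_B$ \cite[Chapter 5]{Lickorish}. Since $\langle E\rangle=(-A^3)^{\writhe(E)-p}\langle D(p)\rangle$, we get
$$-c(E)-2v_B\ \leq\ 3\,\writhe(E)-6p+O(1)\ \leq\ 3c(E)-6p+O(1).$$
As $c(E)\leq p+O(1)$, it follows that $v_B\geq p-O(1)$. So the first Betti number $c(E)-v_B+1$ of the all-$B$ state graph is bounded. By Lemma \ref{few}, so is the number of twist regions of $E$.

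Now suppose that the proposition fails for infinitely many odd $p>0$. Apply Proposition \ref{rigid} to the corresponding knots, and write $J=J_n=K_{p,2}$. The pieces of $X(J)$ are those of $X(K)$ together with a cable space, which has one exceptional fiber, of order two \cite{Budney}. Up to homeomorphism they do not depend on $p$. So cases (i) and (ii) cannot occur, and $C_1$ is isotopic to an essential curve on an incompressible torus $T\subset X(J)$.

If $T$ were parallel to $\partial X(J)$, then the unknot $C_1$ would be a meridian of $J$. This is impossible, since $\lk(C_1,J)$ is even. Now $T$ can be isotoped into a piece of $X(J)$, and every incompressible torus in the cable space is parallel to one of its two boundary components. So $T$ can be isotoped into $X(K)$. Consequently we may assume that $C_1$ is disjoint from the M\"obius band $F$ bounded by $J$.

Apply Lemma \ref{arc} to the face arc $\gamma$ of $C_1$. The arc $\gamma$ does not cut off a disk from $F$, so it is a cocore of the band. Also, $F$ is flat near $\gamma$. Inserting $\sigma$ across $\gamma$ therefore adds one half twist to $F$. This gives a diagram of $K_{p+1,2}$ with $c(K_{p,2})+1$ crossings, a contradiction.
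\end{proof}

\begin{proof}[Proof of Theorem \ref{cables}]
The cable of an adequate diagram gives the upper bound. For large odd $p$, Proposition \ref{step} and Theorem \ref{links} give
$$c(K_{p,2})\geq c(K_{p+1,2})-1=4c(K)+p-2\,\writhe(K).$$
For negative $p$, apply this to the mirror image of $K$.
\end{proof}

\begin{remark}\label{gap}
By the proof of the main theorem of \cite{KM}, the Jones diameter of $K_{p,2}$ is $2p+8c_-(K)$ for odd $p>4c_+(K)$. Thus for large odd $p$,
$$c(K_{p,2})-\tfrac12\,jd_{K_{p,2}}=4c(K)-2\,\writhe(K)-4c_-(K)=2c(K).$$
The same holds for large odd $-p$, by taking mirror images.
\end{remark}

\subsection{Doubles with long clasps}
The knot $W_k(K,f)$ bounds a genus one surface $F$ in a solid torus neighborhood $V$ of $K$. This surface is a plumbing of two annuli. The first has core $x=K$ and framing $f$. The second has framing $-k$, and its core $y$ is an unknot contained in a ball in $V$. Let $C$ be a small circle around the second annulus, disjoint from $F$. Then $\lk(C,x)=0$ and $\lk(C,y)=\pm1$.

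\begin{proof}[Proof of Theorem \ref{doubles}]
Write $J=W_k(K,f)$ and $a=\writhe(K)-f\geq1$. Let $D$ be an adequate diagram of $K$.

\smallskip
\noindent{\bf Step 1: Positive crossings.} Draw a short stretch of the blackboard $2$-cable of $D$ horizontally. Use fractions of rational tangles, with signs chosen so that the horizontal braid $\sigma$ has fraction $1$. We obtain $J$ by inserting the tangle with fraction
$$-2a+\frac1{2k}=-\Biggl(2a-1+\frac{1}{1+\frac{1}{2k-1}}\Biggr).$$
By the classification of rational tangles \cite{Conway}, this tangle has an alternating diagram made of $2k-1$ horizontal half twists, then one vertical half twist, and then $2a-1$ horizontal half twists. At each of these crossings the $A$-resolution is vertical and the $B$-resolution is horizontal. Let $D_k$ be the resulting diagram of $J$.

In $J$ the two strands of the cable are oppositely oriented. Since $2a-1$ is odd, the strands are antiparallel in the two horizontal twists and parallel in the vertical one. So the oriented resolution is vertical at each crossing of the tangle, and all these crossings are positive. Each crossing of $D$ gives two crossings of each sign. Hence
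$$c_+(D_k)=2c(K)+2a+2k-1,\qquad c_-(D_k)=2c(K).$$
This proves the upper bound.

The all-$B$ state of the tangle consists of two horizontal arcs and one circle, and each crossing joins two different ones among these three. The $2$-cable of $D$ is $B$-adequate, and the two arcs lie on different state circles of it, as in the proof of Proposition \ref{survive}. So $D_k$ is $B$-adequate. By Lemma \ref{known}, every diagram $E$ of $J$ satisfies
\begin{equation}\label{positive}
c_+(E)\geq2c(K)+2a+2k-1.
\end{equation}

\smallskip
\noindent{\bf Step 2: Locating the clasp.} Let $E$ be a minimal diagram of $J$, with $s(E)$ Seifert circles. By \eqref{positive} and the upper bound, $c_-(E)\leq2c(K)$. Bennequin's inequality \cite{Bennequin, Yamada} states that $\writhe(E)-s(E)\leq2g(J)-1$, and here the genus $g(J)$ is one. So the state graph of the oriented resolution has first Betti number
$$c(E)-s(E)+1=\writhe(E)-s(E)+1+2c_-(E)\leq2+4c(K).$$
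By Lemma \ref{few}, the number of twist regions of $E$ is bounded independently of $k$.

Suppose that the theorem fails for infinitely many $k$, and apply Proposition \ref{rigid} to the corresponding knots. The exterior of $J\cup C$ in $V$ is the exterior of the Borromean rings, which is hyperbolic. The exterior of $J$ in $V$ is obtained from it by filling $C$ along a slope that tends to infinity with $k$. So for large $k$ it is a hyperbolic piece of $X(J)$, in which $C$ is a geodesic whose length tends to zero. By Proposition \ref{rigid}(c), we can choose one of these knots $J$ and a minimal diagram $E$ of it so that, after an isotopy, $C=C_\gamma$ for a face arc $\gamma$ of $E$.

Put $F$ in the position of Lemma \ref{arc}. A closed curve of $F\cap Q_\gamma$ lies in a disk transverse to $F$. So it is unknotted, and $F$ induces the zero framing on it. No essential curve on $F$ has both properties. Indeed, such a curve is parallel to $J$, or has non-zero winding number in the knotted solid torus $V$, or is isotopic to $y$. It is knotted in the first two cases and has framing $-k$ in the third. Thus all closed curves of $F\cap Q_\gamma$ bound disks in $F$.

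Cutting $F$ along $\gamma$ gives an annulus. Its core can be chosen disjoint from $Q_\gamma$, so it has linking number zero with $C$. Hence the core is isotopic to $x$ in $F$. The boundary of the annulus is therefore $K\cup K'$ for a parallel copy $K'$, with the two components oppositely oriented.

\smallskip
\noindent{\bf Step 3: Negative crossings.} Since $F$ is flat near $\gamma$, the cut turns $E$ into a diagram of this link with the same crossings and the same signs. By Lemma \ref{known}, each component has at least $c_-(K)$ negative self-crossings. A crossing between the components is negative exactly when it is positive for the parallel orientation. By Theorem \ref{signed}(b), each component passes over the other in at least $c_+(K)$ such crossings. Therefore
$$c_-(E)\geq2c_-(K)+2c_+(K)=2c(K).$$
Together with \eqref{positive}, this gives $c(J)=c(E)\geq4c(K)+2a+2k-1$, a contradiction.
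\end{proof}

\begin{remark}
Baker and Motegi \cite{BM} conjecture that in a twist family with wrapping number $\eta$, each additional full twist eventually raises the crossing number by exactly $\eta(\eta-1)$. Theorems \ref{cables} and \ref{doubles} confirm this for the families they treat, which have $\eta=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} K.~L. Baker and K.~Motegi. The stable crossing number of a twist family of knots and the satellite crossing number conjecture. arXiv:2404.05308.

\bibitem{BMT} K.~L. Baker, K.~Motegi, and T.~Takata. The strong slope conjecture for twisted generalized Whitehead doubles. {\em Quantum Topol.}, 11(3):545--608, 2020.

\bibitem{BMT2} K.~L. Baker, K.~Motegi, and T.~Takata. The strong slope conjecture and crossing numbers for Mazur doubles of knots. arXiv:2204.05725.

\bibitem{BS} J.~Batson and C.~Seed. A link-splitting spectral sequence in Khovanov homology. {\em Duke Math. J.}, 164(5):801--841, 2015. arXiv:1303.6240.

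\bibitem{BP} R.~Benedetti and C.~Petronio. {\em Lectures on hyperbolic geometry}. Springer-Verlag, Berlin, 1992.

\bibitem{Bennequin} D.~Bennequin. Entrelacements et \'equations de Pfaff. {\em Ast\'erisque}, 107--108:87--161, 1983.

\bibitem{Budney} R.~Budney. JSJ-decompositions of knot and link complements in $S^3$. {\em Enseign. Math. (2)}, 52:319--359, 2006.

\bibitem{CKS} J.~Cantarella, R.~B. Kusner, and J.~M. Sullivan. On the minimum ropelength of knots and links. {\em Invent. Math.}, 150(2):257--286, 2002.

\bibitem{Conway} J.~H. Conway. An enumeration of knots and links, and some of their algebraic properties. In {\em Computational problems in abstract algebra}, pages 329--358. Pergamon, Oxford, 1970.

\bibitem{Diao} Y.~Diao. The additivity of crossing numbers. {\em J. Knot Theory Ramifications}, 13(7):857--866, 2004.

\bibitem{FH} M.~H. Freedman and Z.-X. He. Divergence-free fields: energy and asymptotic crossing number. {\em Ann. of Math. (2)}, 134(1):189--229, 1991.

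\bibitem{Hatcher} A.~Hatcher. {\em Notes on basic 3-manifold topology}. Lecture notes, Cornell University.

\bibitem{KL} E.~Kalfagianni and C.~R.~S. Lee. Jones diameter and crossing number of knots. {\em Adv. Math.}, 417:108937, 2023. arXiv:2108.12391.

\bibitem{KM} E.~Kalfagianni and R.~McConkey. Crossing numbers of cable knots. arXiv:2309.03814.

\bibitem{Ketchell} S.~Ketchell. The crossing number and arc index of satellite knots. arXiv:2609.20900.

\bibitem{Khovanov} M.~Khovanov. A categorification of the Jones polynomial. {\em Duke Math. J.}, 101(3):359--426, 2000.

\bibitem{Lackenby} M.~Lackenby. The crossing number of satellite knots. {\em Algebr. Geom. Topol.}, 14(4):2379--2409, 2014.

\bibitem{Lickorish} W.~B.~R. Lickorish. {\em An introduction to knot theory}, volume 175 of {\em Graduate Texts in Mathematics}. Springer-Verlag, New York, 1997.

\bibitem{Stoimenow} A.~Stoimenow. On the satellite crossing number conjecture. {\em J. Topol. Anal.}, 3(2):109--143, 2011.

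\bibitem{Thistlethwaite} M.~B. Thistlethwaite. On the Kauffman polynomial of an adequate link. {\em Invent. Math.}, 93(2):285--296, 1988.

\bibitem{Thurston} W.~P. Thurston. {\em The geometry and topology of three-manifolds}. Lecture notes, Princeton University, 1979.

\bibitem{Yamada} S.~Yamada. The minimal number of Seifert circles equals the braid index of a link. {\em Invent. Math.}, 89(2):347--356, 1987.

\end{thebibliography}

\end{document}
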